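\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\GC}{\mathrm{GC}}
\newcommand{\HGC}{\mathrm{HGC}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\dk}{\mathfrak{t}}
\DeclareMathOperator{\ori}{or}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}

\begin{document}
\title{A duality for the twisted cohomology of M. Kontsevich's graph complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kontsevich's graph complexes can be twisted by the first homology or by the first cohomology of the graph. We prove that the two twisted complexes have the same cohomology up to a shift by two degrees, in every loop order and for both parities. The reason is that the identity minus the non-backtracking operator is a quasi-isomorphism. We deduce vanishing theorems at both ends of the degree range, and an isomorphism between twisted cohomology groups of the even and of the odd complex.
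\end{abstract}

\maketitle

\section{Introduction}
Kontsevich's graph complexes \cite{K} are spanned by connected graphs whose vertices have valence at least three, and their differential splits vertices. There is an even and an odd version, according to the parity of an integer $n$. We write $\GC_{n,g}$ for the part of loop order $g$, and we always use the number $v$ of vertices as the cohomological degree. Thus the trivalent graphs lie in the top degree $v=2g-2$. The following facts about the cohomology form the background of this paper.
\begin{itemize}
\item For $g\geq 3$ it vanishes in degrees $v\leq g$. In degree $g+1$ it is now known for both parities \cite{W,W2,NW}.
\item Willwacher and \v Zivkovi\'c \cite{WZ} computed the dimensions of the complexes and their Euler characteristics. They noticed that the even and the odd Euler characteristics nearly agree up to sign. Borinsky \cite{Bo} found their asymptotics, and so showed that the cohomology grows super-exponentially.
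\item Turchin and Willwacher \cite{TW} showed that it embeds into the cohomology of graphs with one hair. By a theorem of Turchin \cite{T}, the latter is the Harrison cohomology of the Drinfeld--Kohno Lie algebras.
\end{itemize}

The cokernel of this embedding is a twisted graph cohomology, and it is the subject of this paper. Let $\K$ be a field of characteristic zero. Splitting a vertex does not change the homotopy type of a graph $\Gamma$. We may therefore decorate $\Gamma$ by an element of
\[
\HH_1(\Gamma)=H_1(\Gamma;\K)\qquad\text{or of}\qquad \HH^1(\Gamma)=H^1(\Gamma;\K),
\]
and obtain complexes $\GC_{n,g}(\HH_1)$ and $\GC_{n,g}(\HH^1)$. The second one computes the cokernel. Rational representations of finite groups are self-dual, so the two complexes have the same dimension in each degree. Our main result is that their cohomology also agrees, but not in the same degree.

\begin{thm}\label{thm:dual}
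For all $n$, all $g\geq 2$ and all $v$ there is a canonical isomorphism
\[
H^{v}\bigl(\GC_{n,g}(\HH^1)\bigr)\;\cong\;H^{v+2}\bigl(\GC_{n,g}(\HH_1)\bigr).
\]
\end{thm}

The isomorphism comes from the non-backtracking operator $B$, which sends a directed edge to the sum of the directed edges that can precede it in a path without backtracking. The kernel of $1-B$ is $\HH_1$ and its cokernel is $\HH^1$. We make the span of the directed edges into a coefficient system in two ways, called $F$ and $E$, such that $1-B$ is a morphism from the first to the second.

\begin{thm}\label{thm:B}
For all $n$ and all $g\geq2$ the map $1-B\colon \GC_{n,g}(F)\to\GC_{n,g}(E)$ is a quasi-isomorphism.
\end{thm}

Theorem \ref{thm:dual} carries the degree bounds for each twisted complex over to the other one. It also connects the two parities. Let $\HGC_{n,g}$ denote the complex of graphs of loop order $g$ with one hair.

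\begin{cor}\label{cor:main}
Let $g\geq 3$.
\begin{enumerate}
\item $H^v(\GC_{n,g}(\HH^1))=0$ unless $g\leq v\leq 2g-4$, and $H^v(\GC_{n,g}(\HH_1))=0$ unless $g+2\leq v\leq 2g-2$.
\item Adding a hair is an isomorphism $H^v(\GC_{n,g})\to H^v(\HGC_{n,g})$ for $v\geq 2g-2$.
\item For all $v$ we have $H^{v}(\GC_{n,g}(\HH^1))\cong H^{v+2}(\GC_{n+1,g}(\Lambda^{g-1}\HH^1))$.
\end{enumerate}
\end{cor}

The groups in question are large. We check in Proposition \ref{prop:size} that for even $g$ their Euler characteristic is asymptotically $g$ times as large as that of $\GC_{n,g}$.

\begin{rem}
The dimension of the kernel of $1-B$ is classical in the theory of the Ihara zeta function \cite{Ha,Ba}. The main device in the proof of Theorem \ref{thm:B} is to reconnect the edges at one vertex to all other vertices. This device is not new. It is used in \v Zivkovi\'c's operation of deleting a vertex \cite{Z}, and related comparisons between graphs with a marked vertex and hairy graphs occur in the work of Payne and Willwacher \cite{PW2,PW11}. To our knowledge, the link with the operator $B$ and the resulting duality have not appeared before.

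Our results fall short of the main open question, which is to find the degrees that carry the super-exponential cohomology of the untwisted complexes. They do show that, for twisted complexes, the dimensions of the chain groups cannot decide this question exactly.
\end{rem}

\subsection{Structure of the paper}
Section \ref{sec:gc} fixes conventions and introduces the coefficient systems. Theorems \ref{thm:dual} and \ref{thm:B} are proved in Section \ref{sec:proof}. Section \ref{sec:euler} contains the proof of Corollary \ref{cor:main} and the estimate of the Euler characteristics.

\section{Graph complexes}\label{sec:gc}

\subsection{Graph vector spaces}
Graphs are finite, and may have tadpoles and multiple edges. We write $H(\Gamma)$ for the set of half-edges of $\Gamma$, and $H(x)$ for the set of half-edges at a vertex $x$. The other half of the edge containing $h$ is $\bar h$. We regard $h\in H(x)$ as a directed edge leaving $x$. A graph is \emph{admissible} if it is connected and all its vertices have valence at least three.

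The orientation line $\ori_n(\Gamma)$ is defined as follows. For even $n$ it is generated by the orderings of the edges, and permutations act by their sign. For odd $n$ it is generated by the orderings of the vertices together with directions of the edges. Permutations of vertices then act by their sign, and reversing an edge acts by $-1$.

Given a decomposition $H(x)=I\sqcup J$, we \emph{split} $x$ into vertices $x_I$ and $x_J$ joined by a new edge. To orient the resulting graph $\Gamma'$ we call one of these two vertices new, and let the other take the place of $x$. We put the new vertex and the new edge first, and direct the new edge away from the new vertex. The orientation does not depend on which vertex is called new. We use two standard properties of this rule.
\begin{enumerate}
\item[(O1)] Creating the same two edges in the opposite order gives the opposite orientation.
\item[(O2)] For $k\in H(x)$, the splitting with $I=\{k\}$ subdivides the edge of $k$. Let $o_k$ be the orientation so obtained from $o\in\ori_n(\Gamma)$. Then $o_{\bar k}=-o_k$.
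\end{enumerate}
In (O2) the two orientations differ by exchanging the two parts of the edge if $n$ is even, and by reversing one of them if $n$ is odd.

\subsection{Chain complexes}
A \emph{coefficient system} $M$ is a contravariant functor to finite dimensional vector spaces, defined on admissible graphs with isomorphisms and contractions of forests as morphisms. In particular, a splitting $\Gamma'$ of $\Gamma$ with $|I|,|J|\geq2$ gives a map $M(\Gamma)\to M(\Gamma')$. For $g\geq2$ put
\[
\GC_{n,g}(M)^v=\bigoplus_{\Gamma}\bigl(\ori_n(\Gamma)\otimes M(\Gamma)\bigr)_{\Aut\Gamma},
\]
where $\Gamma$ runs over the isomorphism classes of admissible graphs of loop order $g$ with $v$ vertices. The differential $\delta$ is the sum of the splittings over all vertices and all unordered decompositions with $|I|,|J|\geq 2$. It squares to zero by (O1). The functor $M\mapsto\GC_{n,g}(M)$ is exact, because $\K$ has characteristic zero.

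The constant system gives $\GC_{n,g}$. For $\HH^1$ we use the pullback along the contraction $\Gamma'\to\Gamma$, and for $\HH_1$ the inverse of the pushforward. We identify $\HH_1(\Gamma)$ with the space of \emph{flows}. These are the functions $f\colon H(\Gamma)\to\K$ such that $f(\bar h)=-f(h)$ for all $h$ and $\sum_{h\in H(x)}f(h)=0$ for all $x$.

\subsection{The non-backtracking operator}
Let both $E(\Gamma)$ and $F(\Gamma)$ be the vector space with basis $H(\Gamma)$. Consider a contraction $\Gamma'\to\Gamma$. The map $E(\Gamma)\to E(\Gamma')$ is induced by the inclusion $H(\Gamma)\subset H(\Gamma')$. The map $F(\Gamma)\to F(\Gamma')$ sends $h\in H(x)$ to a sum with one term for each vertex $y$ of the tree contracted to $x$. That term is the half-edge at $y$ which points towards $h$, and it is $h$ itself if $h\in H(y)$. Both rules are functorial.

For a single splitting let $k_I\in H(x_I)$ and $k_J\in H(x_J)$ be the halves of the new edge. The rule for $F$ fixes the half-edges outside $H(x)$, and is otherwise given by
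\begin{equation}\label{eq:F}
h\mapsto h+k_J\quad(h\in I),\qquad\qquad h\mapsto h+k_I\quad(h\in J).
\end{equation}
For $h\in H(x)$ define
\[
(1-B)h=h-\sum_{k\in H(x),\,k\neq h}\bar k=h+\bar h-\sigma_x,\qquad\text{where }\ \sigma_x=\sum_{k\in H(x)}\bar k .
\]

\begin{lemma}\label{lem:seq}
In loop order $g\geq2$ there is an exact sequence of coefficient systems
\[
0\longrightarrow\HH_1\longrightarrow F\xrightarrow{\ 1-B\ }E\longrightarrow\HH^1\longrightarrow0 .
\]
The first map sends a flow $f$ to $\sum_h f(h)h$, and the last sends $h$ to the functional $f\mapsto f(h)$.
\end{lemma}
\begin{proof}
The rule \eqref{eq:F} extends a flow on $\Gamma$ to the unique flow on $\Gamma'$ with the same values on $H(\Gamma)$. Hence the two outer maps are morphisms. For the middle map note that $\sigma_{x_I}+\sigma_{x_J}=\sigma_x+k_I+k_J$. For $h\in I$ this gives
\[
(1-B)(h+k_J)=h+\bar h-\sigma_{x_I}+k_J+k_I-\sigma_{x_J}=h+\bar h-\sigma_x,
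\]
as required.

Let $f=\sum_h f(h)h$, and put $f_x=\sum_{h\in H(x)}f(h)$. For $k\in H(x)$ the coefficient of $\bar k$ in $(1-B)f$ is $f(k)+f(\bar k)-f_x$. So flows lie in the kernel. Conversely, suppose that $(1-B)f=0$. Since $\Gamma$ is connected, all the numbers $f_x$ and $f(k)+f(\bar k)$ are equal to one constant $c$. Summing $f$ over all half-edges gives $cv=ce$, where $e$ is the number of edges. As $e-v=g-1\neq0$, we get $c=0$, and $f$ is a flow.

The kernel of $1-B$ thus has dimension $g$, and so does the cokernel. The map $E\to\HH^1$ is surjective and kills $h+\bar h$ and $\sigma_x$. It therefore identifies the cokernel with $\HH^1$.
\end{proof}

\section{The operator $1-B$ is a quasi-isomorphism}\label{sec:proof}

We first write the mapping cone of $1-B$ as a complex of graphs with a marked half-edge. We then encode these graphs as polynomials. After a linear change of variables the cohomology can be read off.

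\subsection{Marked graphs}
A \emph{marked graph} is a graph, not necessarily connected, with one distinguished half-edge, called the mark. The vertex of the mark is \emph{special} and may have any valence. The other vertices are \emph{internal} and must have valence at least three. Let $Z$ be the span of the oriented marked graphs modulo isomorphism. Let $Z_0\subset Z$ be spanned by those whose special vertex is univalent, and put $\bar Z=Z/Z_0$.

We define an operator $\delta$ on $Z$ as the sum of all splittings that produce marked graphs. When the special vertex is split, either of the two resulting vertices may become special, and both choices are summed. The new mark is the old one if that lies at the new special vertex. Otherwise it is the half of the new edge at the special vertex. The operator $\delta$ preserves $Z_0$.

The \emph{weight} of a marked graph is its number of edges minus its number of internal vertices. It is preserved by $\delta$, and $Z$ is finite dimensional in each weight. For a connected graph the weight is the loop order. Let $Y_g\subset\bar Z$ be spanned by the connected graphs of weight $g$. Then $Y_0=0$, and $Y_1$ is spanned by a single tadpole at the special vertex.

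\begin{lemma}\label{lem:cone}
For $g\geq2$ the pair $(Y_g,\delta)$ is, up to a shift, the mapping cone of $1-B\colon\GC_{n,g}(F)\to\GC_{n,g}(E)$.
\end{lemma}
\begin{proof}
A connected marked graph whose special vertex has valence at least three is an admissible graph with a half-edge. These graphs span $\GC_{n,g}(F)$. By \eqref{eq:F}, the terms of $\delta$ that stay in this span form the differential of $\GC_{n,g}(F)$.

Now let $(\Gamma,o)$ be an oriented admissible graph, and let $k\in H(\Gamma)$. Subdivide the edge of $k$ by a special vertex, let the mark point in the direction of $k$, and use the orientation $o_k$. Call the result $[k]$. This identifies $\GC_{n,g}(E)$ with the span of the graphs whose special vertex is bivalent. Splitting a bivalent special vertex gives only terms in $Z_0$. So this span is preserved by $\delta$, and by (O1) the operator $\delta$ acts on it as minus the differential of $\GC_{n,g}(E)$.

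It remains to find the terms in which a special vertex $x$ with mark $h$ becomes bivalent. There is one such term for each $k\in H(x)$, in which the special vertex keeps only $k$, and its orientation is $o_k$. For $k=h$ this term is $[h]$. For $k\neq h$ the new mark points in the direction of $\bar k$, so the term is $-[\bar k]$ by (O2). The sum of these terms is $(1-B)h$.
\end{proof}

Let $C$ be the complex of unmarked graphs, possibly disconnected or empty, with all valences at least three. All their vertices count as internal. The part of weight zero is spanned by the empty graph. Separating the component of the special vertex gives
\begin{equation}\label{eq:tensor}
(\bar Z,\delta)\cong\Bigl(\bigoplus_{g\geq1}Y_g\Bigr)\otimes C .
\end{equation}
In particular $\delta^2=0$ on $\bar Z$.

\subsection{A change of variables}
Take a vector space with basis $\xi_1,\dots,\xi_v,a,\eta$. Consider the free graded commutative algebra generated by symbols $(x,y)$ of degree $1-n$, which are bilinear in the vectors $x,y$ and satisfy $(y,x)=(-1)^n(x,y)$.

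A monomial that is linear in $\eta$ is a graph with a mark, each factor being an edge. The occurrences of $\xi_i$ are the half-edges at the $i$-th internal vertex. The occurrence of $\eta$ is the mark, and the occurrences of $a$ are the other half-edges at the special vertex. We put the special vertex last in the ordering. Tensor the polynomials linear in $\eta$ with $\sgn^{\otimes n}$ and take coinvariants for $S_v$. Then $Z$ is the subspace spanned by the monomials in which each $\xi_i$ occurs at least three times, and $Z_0$ consists of those without $a$.

We write $\Gamma(a,\eta)$ for such a polynomial and put $S=\xi_1+\dots+\xi_v$. The variable of a new vertex is $\xi_0$, and it is placed first. Put
\[
s\Gamma=\frac12\sum_{i=1}^v(\xi_0,\xi_i)\,\Gamma|_{\xi_i\mapsto\xi_i+\xi_0}.
\]

\begin{lemma}\label{lem:formula}
For $\Gamma\in Z$ we have
\begin{equation}\label{eq:delta}
\delta\Gamma=s\Gamma-(\xi_0,S+a)\,\Gamma(a,\eta)+(\xi_0,a)\,\Gamma(a+\xi_0,\eta)+(\xi_0,\eta)\,\Gamma(a+\xi_0,\xi_0).
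\end{equation}
\end{lemma}
\begin{proof}
A substitution $x\mapsto x+\xi_0$ sums over all ways of moving half-edges from $x$ to the new vertex. So the first term splits the internal vertices. The third and fourth terms split the special vertex, with the old mark staying or moving respectively. We have to see that the terms with an internal vertex of valence one or two cancel.

The terms with a univalent internal vertex add up to $(\xi_0,S)\Gamma$ in the first summand and to $(\xi_0,a)\Gamma$ in the third. They are cancelled by the second summand. A bivalent internal vertex arises by splitting off one half-edge, and each half-edge contributes with coefficient one. The two halves of an edge $(x,y)$ together replace it by
\[
(\xi_0,x)(\xi_0,y)+(\xi_0,y)(x,\xi_0)=0.\qedhere
\]
\end{proof}

Define
\[
(\tau\Gamma)(a,\eta)=\Gamma(-a-S,\eta),
\]
where $S$ always means the sum of all internal variables of the polynomial at hand. This is an involution. It commutes with $S_v$, preserves the weight, and does not lower the valence of any internal vertex. So it acts on $Z$. It is the identity on $Z_0$, and hence also acts on $\bar Z$.

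\begin{lemma}\label{lem:D}
The operator $D=\tau\delta\tau$ sends a marked graph to the sum of the graphs obtained in the following ways:
\begin{enumerate}
\item[(i)] split an internal vertex into two vertices of valence at least three;
\item[(ii)] replace at least two occurrences of $a$ by $\xi_0$, and multiply on the left by $(\xi_0,a)$;
\item[(iii)] replace at least one occurrence of $a$ by $\xi_0$, and multiply on the left by $(\xi_0,\xi_0)$.
\end{enumerate}
The terms \textup{(iii)} vanish if $n$ is odd.
\end{lemma}
\begin{proof}
The substitution $\xi_i\mapsto\xi_i+\xi_0$ turns $\xi_1+\dots+\xi_v$ into $\xi_0+\dots+\xi_v$. Hence $s$ commutes with $\tau$. With $S=\xi_1+\dots+\xi_v$, formula \eqref{eq:delta} gives
\begin{align*}
\delta\tau\Gamma=\tau s\Gamma&-(\xi_0,S+a)\,\Gamma(-a-S,\eta)\\
&+(\xi_0,a)\,\Gamma(-a-S-\xi_0,\eta)+(\xi_0,\eta)\,\Gamma(-a-S-\xi_0,\xi_0).
\end{align*}
On this polynomial $\tau$ is the substitution $a\mapsto-a-S-\xi_0$. Applying it and collecting terms, we find
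\begin{align*}
D\Gamma={}&s\Gamma-(\xi_0,S+a)\,\Gamma(a,\eta)+(\xi_0,a)\,\Gamma(a+\xi_0,\eta)+(\xi_0,\eta)\,\Gamma(a,\xi_0)\\
&+(\xi_0,\xi_0)\bigl(\Gamma(a+\xi_0,\eta)-\Gamma(a,\eta)\bigr).
\end{align*}
In the first line the terms with an internal vertex of valence one or two cancel exactly as in Lemma \ref{lem:formula}. This removes all of its last summand, and leaves (i) and (ii). The second line is (iii). For odd $n$ we have $(\xi_0,\xi_0)=0$.
\end{proof}

The gain is that $D$, unlike $\delta$, never moves the mark together with other half-edges of the special vertex.

\subsection{The proofs of Theorems \ref{thm:dual} and \ref{thm:B}}

\begin{lemma}\label{lem:coh}
The subspace $(a,\eta)\,C$ is a subcomplex of $(\bar Z,D)$, and its inclusion is a quasi-isomorphism.
\end{lemma}
\begin{proof}
On a graph in $(a,\eta)\,C$ there are no terms (ii), and the terms (iii) lie in $Z_0$. So this is a subcomplex, isomorphic to $C$ with the weight raised by one. We show that the quotient is acyclic.

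Write the quotient as $U\oplus W$. Here $U$ is spanned by the monomials in which $a$ occurs at least twice. The space $W$ is spanned by those in which $a$ occurs exactly once, in a factor $(\xi_i,a)$. To a monomial with $v$ internal vertices assign the level $v+1$ if it lies in $U$, and the level $v$ if it lies in $W$. The operator $D$ does not lower the level, and its only component that preserves the level is the component $D_0\colon U\to W$. Each weight is finite dimensional, so it is enough to show that $D_0$ is bijective.

The only term (ii) that contributes to $D_0$ replaces all occurrences of $a$. It is
\[
P\Gamma=(\xi_0,a)\,\Gamma(\xi_0,\eta).
\]
The map $P\colon U\to W$ is bijective. Its inverse removes the factor $(\xi_i,a)$ and renames $\xi_i$ as $a$. For odd $n$ we have $D_0=P$, and we are done.

For even $n$ the terms (iii) that leave exactly one $a$ also contribute. Count the factors of the forms $(\xi_i,\xi_i)$ and $(a,a)$ in a monomial. The map $P$ preserves this number. If $\Gamma$ has no factor $(a,a)$, the terms (iii) raise it by one. Otherwise $\Gamma=(a,a)\,\Gamma_1$. Edges are odd, so $(\xi_0,\xi_0)^2=0$, and the contribution of (iii) is
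\[
(\xi_0,\xi_0)\cdot2(\xi_0,a)\,\Gamma_1(\xi_0,\eta)=-2P\Gamma .
\]
Hence $P^{-1}D_0$ is triangular with diagonal entries $\pm1$, and $D_0$ is bijective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $c(u)=\sum_b c_bu^b$, where $c_b$ is the total dimension of $H(C)$ in weight $b$, and let $y(u)=\sum_g\dim H(Y_g)\,u^g$. By \eqref{eq:tensor}, the corresponding series for $(\bar Z,\delta)$ is $y(u)c(u)$. By Lemma \ref{lem:coh}, the series for $(\bar Z,D)$ is $u\,c(u)$. The map $\tau$ is an isomorphism between these two complexes, so
\[
y(u)\,c(u)=u\,c(u).
\]
Since $c(0)=1$, we get $y(u)=u$. Thus $Y_g$ is acyclic for all $g\geq2$, and Lemma \ref{lem:cone} gives the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dual}]
Let $K$ be the mapping cone of $1-B$, with $K^v=\GC_{n,g}(F)^{v+1}\oplus\GC_{n,g}(E)^v$. By Lemma \ref{lem:seq} it contains $\GC_{n,g}(\HH_1)[1]$ as a subcomplex. The quotient is the cone of the inclusion of the image of $1-B$ into $\GC_{n,g}(E)$, and it projects quasi-isomorphically onto $\GC_{n,g}(\HH^1)$. We obtain a long exact sequence
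\[
\cdots\to H^v(K)\to H^v\bigl(\GC_{n,g}(\HH^1)\bigr)\to H^{v+2}\bigl(\GC_{n,g}(\HH_1)\bigr)\to H^{v+1}(K)\to\cdots .
\]
The outer terms vanish by Theorem \ref{thm:B}.
\end{proof}

\section{Vanishing ranges and Euler characteristics}\label{sec:euler}

\subsection{Graphs with one hair}
The complex $\HGC_{n,g}$ is spanned by connected graphs of loop order $g$ with one hair. All vertices have valence at least three, counting the hair. The free end of the hair is not a vertex, and the degree is again the number of vertices.

Let $\dk_r$ be the Drinfeld--Kohno Lie algebra on $r$ strands, with even generators for even $n$ and odd generators for odd $n$. Let $\dk_r^{(g)}$ be its part of bracket length $g$, and let $N\dk_r^{(g)}$ be the span of the Lie monomials that involve every strand. This last space is zero for $r>g+1$. We need two known results, which are also recalled in \cite[Section 3]{NW}.

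\begin{prop}[{\cite[Theorem 1]{TW}; \cite[Proposition 9.5 and Theorem 10.1]{T}}]\label{prop:known}
Let $g\geq2$.
\begin{enumerate}
\item Attaching a hair to a vertex in all possible ways induces an injection $H^v(\GC_{n,g})\to H^v(\HGC_{n,g})$.
\item $H(\HGC_{n,g})$ is the cohomology of the normalized Harrison complex. The term of that complex in degree $v=g+r-2$, for $r\geq2$, is
\[
\Hom_{S_r}\bigl(\mathrm{Lie}(r)\otimes\sgn,\;N\dk_r^{(g)}\bigr).
\]
\end{enumerate}
\end{prop}

Removing the hair from a graph with $v$ vertices leaves either an admissible graph with $v$ vertices and a chosen vertex, or an admissible graph with $v-1$ vertices and a subdivided edge. Arguing with (O1) and (O2) as in Lemma \ref{lem:cone}, we see that $\HGC_{n,g}$ is the total complex of $\GC_{n,g}(C^0)\to\GC_{n,g}(C^1)$, where $C^0(\Gamma)\to C^1(\Gamma)$ is the cellular cochain complex. Its kernel is the constant system and its cokernel is $\HH^1$. The resulting long exact sequence breaks up by Proposition \ref{prop:known}(1), and gives the decomposition of \cite{TW}:
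\begin{equation}\label{eq:split}
H^v(\HGC_{n,g})\cong H^v(\GC_{n,g})\oplus H^{v-1}\bigl(\GC_{n,g}(\HH^1)\bigr).
\end{equation}

\subsection{The proof of Corollary \ref{cor:main}}
An admissible graph has at most $2g-2$ vertices. So $H^v(\GC_{n,g}(\HH_1))=0$ for $v>2g-2$, and Theorem \ref{thm:dual} gives $H^v(\GC_{n,g}(\HH^1))=0$ for $v>2g-4$. Together with \eqref{eq:split} this proves (2).

For $g\geq3$ we have $\dk_2^{(g)}=0$. By Proposition \ref{prop:known}(2) it follows that $H^v(\HGC_{n,g})=0$ for $v\leq g$. By \eqref{eq:split} we get $H^v(\GC_{n,g}(\HH^1))=0$ for $v<g$. Theorem \ref{thm:dual} then gives $H^v(\GC_{n,g}(\HH_1))=0$ for $v<g+2$. This completes (1).

Finally, the cellular chain complex gives the standard isomorphism $\ori_{n+1}(\Gamma)\cong\ori_n(\Gamma)\otimes\Lambda^g\HH_1(\Gamma)$, which can be normalized to commute with splittings \cite{CV}. Since $\Lambda^g\HH_1\otimes\Lambda^{g-1}\HH^1\cong\HH_1$, we have
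\[
\GC_{n+1,g}(\Lambda^{g-1}\HH^1)\cong\GC_{n,g}(\HH_1).
\]
So (3) follows from Theorem \ref{thm:dual}.\qed

\subsection{The size of the twisted cohomology}
A generating function for the Euler characteristics of $\HGC_{n,g}$ is contained in \cite{T}. We only need the leading term, which we derive directly. Let $B_g$ denote the Bernoulli numbers.

\begin{prop}\label{prop:size}
As $g\to\infty$ through even integers,
\[
\bigl|\chi\bigl(\GC_{n,g}(\HH^1)\bigr)\bigr|\sim\frac{|B_g|}{g}\sim\sqrt{\frac{8\pi}{g}}\left(\frac{g}{2\pi e}\right)^g .
\]
\end{prop}
\begin{proof}
By \cite{Bo} we have $|\chi(\GC_{n,g})|\sim|B_g|/g^2$ for both parities of $n$. In view of \eqref{eq:split}, it is enough to show that
\[
\chi(\HGC_{n,g})=\pm B_g/g+O(A^gg^{g/2})
\]
for some constant $A$. We may take $\K=\mathbb{C}$.

The representation $\mathrm{Lie}(r)$ is induced from a character of the cyclic group generated by an $r$-cycle \cite{Kl}. So the term of arity $r\leq g+1$ in Proposition \ref{prop:known}(2) has dimension
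\[
\frac1r\sum_{\sigma\in\mathbb{Z}/r}\lambda(\sigma)\tr\bigl(\sigma\mid N\dk_r^{(g)}\bigr)
\]
for a character $\lambda$.

First take the terms with $\sigma=1$. The function $f(m)=\dim\dk_m^{(g)}=\sum_r\binom mr\dim N\dk_r^{(g)}$ is a polynomial in $m$, and
\[
f'(0)=\sum_r\frac{(-1)^{r-1}}{r}\dim N\dk_r^{(g)}.
\]
The kernel of $\dk_{m+1}\to\dk_m$ is free on $m$ generators. Witt's formula gives $f(m+1)-f(m)=\frac1g\sum_{c\mid g}\pm\mu(c)\,m^{g/c}$. Hence $f'(0)=\frac1g\sum_{c\mid g}\pm\mu(c)B_{g/c}$, which is $B_g/g$ up to the stated error.

Now let $\sigma\neq1$. By inclusion and exclusion over the $\sigma$-stable sets of strands, it suffices to bound $\tr(\sigma\mid\dk_r^{(g)})$ when $r\leq g+1$ and all cycles of $\sigma$ have the same length $d\geq2$. The Lie algebra cohomology of $\dk_r$ is the cohomology of a Euclidean configuration space, whose character is known \cite{L}. Taking supertraces on the Chevalley--Eilenberg complex gives
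\[
\exp\Bigl(-\sum_{\ell,w\geq1}\frac{u^{\ell w}}{\ell}\str\bigl(\sigma^\ell\mid\dk_r^{(w)}\bigr)\Bigr)
=\prod_{i=0}^{r/d-1}\Bigl(\sum_{c\mid d}\mu(c)\,u^{d-d/c}-(-1)^n\,i\,d\,u^d\Bigr).
\]
On the disc $|u|\leq1/(4\sqrt{g+1})$ each factor on the right differs from $1$ by less than $1/2$. By Cauchy's estimate, the coefficient of $u^g$ in the logarithm has absolute value at most $r(4\sqrt{g+1})^g$. On the left, each term with $\ell\geq2$ is at most $\dim\dk_r^{(g/\ell)}\leq r^{g/2+1}$ in absolute value. The remaining term is $\pm\tr(\sigma\mid\dk_r^{(g)})$, which is therefore $O(A^gg^{g/2})$.
\end{proof}

\end{document}
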